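\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{prop}{\bf Proposition}
\newtheorem{cor}{\bf Corollary}
\newtheorem{thm}{\bf Theorem}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Defect indices of Jacobi matrices on trees]{Defect indices of Jacobi matrices on trees and a converse of Carleman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Jacobi matrices on arbitrary locally finite trees. For given off-diagonal coefficients we determine all defect indices that can occur. In particular we find a Carleman condition which is necessary and sufficient for essential selfadjointness with every diagonal. On trees with countably many ends the defect index of each matrix is computed from classical Jacobi matrices. Galton--Watson trees and general Hermitian matrices are also treated.
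\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to find out exactly what the off-diagonal coefficients of a Jacobi matrix on a tree say about its defect indices. A classical Jacobi matrix acts on finitely supported sequences by
$$Ju(n)=a_nu(n+1)+b_nu(n)+a_{n-1}u(n-1),\qquad n\ge 0,$$
where $a_n>0$, $b_n\in\mathbb R$ and $u(-1)=0$. Its defect indices are $(0,0)$ or $(1,1)$, according to whether the associated moment problem is determinate or not. By Carleman's theorem the condition $\sum 1/a_n=\infty$ implies essential selfadjointness, whatever the numbers $b_n$ are. We refer to \cite{akh}, \cite{simon} for the classical theory, and to \cite{ber}, \cite{km} for results on the sharpness of this condition on the half-line.

Homogeneous Jacobi matrices on homogeneous trees were studied by Kazun and Szwarc \cite{ksz}. In \cite{sz} Szwarc allowed arbitrary coefficients on a tree with one end. He proved that the defect indices are at most 1, and that the value 1 occurs. He also gave two sufficient conditions for essential selfadjointness: Carleman's condition along an infinite path and, if the diagonal vanishes, essential selfadjointness of the restriction of the matrix to that path. These matrices belong to the class of one-channel operators, for which Sadel \cite{sadel} proved a Carleman test and developed the limit point--limit circle theory. A limit point characterization on trees goes back to Aomoto \cite{aom}, and finite unions of half-lines were treated in \cite{ctt}. For general trees Gol\'enia and Schumacher \cite{gs} showed that the defect index is $0$ or $\infty$ if the off-diagonal coefficients are bounded. Further sufficient conditions which do not involve the diagonal can be found in \cite{gs}, \cite{jor}, \cite{woj}.

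We are going to work with an arbitrary locally finite rooted tree $\Gamma$ and the operator
\begin{equation}\label{J}
Jv(x)=\lambda_xv(x^-)+\beta_xv(x)+\sum_{y\in N_x}\lambda_yv(y),
\end{equation}
where $x^-$ is the parent of $x$, $N_x$ is the set of its children, $\lambda_x>0$ and $\beta_x\in\mathbb R$. Carleman's condition along every path is no longer sufficient in this generality. Paths have to be replaced by measures on the set of ends. For such a measure $\mu$ let $\mu(y)$ be the mass of the ends lying behind $y$, and put
\begin{equation}\label{C}
C(\mu)=\sum_{x\in\Gamma}\Bigg(\sum_{y\in N_x}\frac{\mu(y)^2}{\lambda_y^2}\Bigg)^{1/2}.
\end{equation}
For a unit point mass this is Carleman's series.

Call an end singular if $J$ fails to be essentially selfadjoint on every branch containing it. The defect index is the number of singular ends (Theorem \ref{count}). Our main result, Theorem \ref{main}, states that for fixed $\lambda$ and varying $\beta$ \emph{the sets of singular ends are precisely the supports of the measures with $C(\mu)<\infty$.} This gives the complete list of possible defect indices (Corollary \ref{list}). In particular $J$ is essentially selfadjoint for every $\beta$ if and only if $C(\mu)=\infty$ for every $\mu\ne0$. The condition can be tested by a scalar recursion (Proposition \ref{rec}). The bound on the index, the existence theorem and the Carleman test of \cite{sz}, as well as the alternative of \cite{gs}, are special cases.

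For a single matrix $J$ we attach to each end a classical Jacobi matrix which takes the side branches into account. If the tree has countably many ends, the defect index of $J$ is the number of these matrices which are not essentially selfadjoint (Theorem \ref{red}). On the trees of \cite{sz} this replaces the two sufficient conditions by a necessary and sufficient one, with no assumption on the diagonal (Corollary \ref{one}). We do not obtain such a series test for a single matrix on a general tree with uncountably many ends.

In Section 5 we consider Galton--Watson trees with $\lambda\equiv1$. It is known that, if the number $Z$ of children has finite mean, then almost surely $J$ is essentially selfadjoint for every $\beta$ (see \cite{gs}, and \cite{bls} for $\beta\equiv0$). We find the exact condition for all distributions with doubling tails. For instance, when $\PP(Z\ge t)\asymp t^{-1}(\log t)^a$, the conclusion holds if and only if $a\le2$.

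In Section 6 we give up the tree and local finiteness. We characterize those moduli of the off-diagonal entries which force a Hermitian matrix with square summable rows to be essentially selfadjoint (Theorem \ref{gen}). On graphs with cycles the arguments of the entries have to vary along with the diagonal (Proposition \ref{phase}). The problem in which only the diagonal varies is left open for such graphs.

\section{Definitions and basic properties}
Let $\Gamma$ be a locally finite tree with root $o$. The level $\ell(x)$ is the distance from $x$ to $o$. The set $N_x$ may be empty. The \emph{branch} $\Gamma_x$ consists of $x$ and all its descendants. An \emph{end} is an infinite path $\omega=\{x_k\}_{k=0}^\infty$ with $x_0=o$ and $x_{k+1}\in N_{x_k}$. Let $\Omega$ be the set of ends, and $\Omega_x$ the set of those passing through $x$. The sets $\Omega_x$ are open and closed and form a basis of a compact metrizable topology on $\Omega$. (In \cite{sz} the set $\Omega$ is a single point, and the tree is oriented towards it rather than towards a root.)

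The operator $J$ is given by (\ref{J}), where $\lambda_o=0$ and the first term is absent for $x=o$. Its domain is the space $\mathcal F(\Gamma)\subset\ell^2(\Gamma)$ of finitely supported functions, but we write $Jv$ for the right hand side of (\ref{J}) for any function $v$. The adjoint acts by the same formula on $\{v\in\ell^2(\Gamma):Jv\in\ell^2(\Gamma)\}$. As the coefficients are real, both defect indices are equal to
$$\df J=\dim\{v\in\ell^2(\Gamma):Jv=iv\}\in\{0,1,\ldots,\infty\}.$$
If $\df J=0$, then $(Jv,v)$ is real whenever $v,Jv\in\ell^2(\Gamma)$. By $J_x$ we denote the truncation of $J$ to $\Gamma_x$. It is a Jacobi matrix on the tree $\Gamma_x$ with root $x$.

The three lemmas of this section are standard; compare \cite{aom}, \cite{ctt}, \cite{gs}.

\begin{lemma}\label{add}
For every vertex $x$ we have $\df J_x=\sum_{y\in N_x}\df J_y$.
\end{lemma}
\begin{proof}
The matrices $J_x$ and $0\oplus\bigoplus_{y\in N_x}J_y$ differ in finitely many entries. A bounded symmetric perturbation does not change the defect indices \cite[Proposition A.1]{gs}.
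\end{proof}

\begin{lemma}\label{weyl}
There exist numbers $m_x$, $x\in\Gamma$, such that $\im m_x>0$ and
\begin{equation}\label{m}
\frac1{m_x}=\beta_x-i-\sum_{y\in N_x}\lambda_y^2m_y.
\end{equation}
For any such numbers define $g_x$ on $\Gamma_x$ by $g_x(x)=m_x$ and $g_x(y)=-\lambda_ym_yg_x(y^-)$ for $y\neq x$. Then
\begin{equation}\label{g}
(J_x-i)g_x=\delta_x,\qquad \|g_x\|^2\le\im m_x.
\end{equation}
If $\df J_x=0$, then $g_x$ is the only square summable solution of this equation, so that $m_x$ is determined by $J_x$, and $\|g_x\|^2=\im m_x$.
\end{lemma}
\begin{proof}
Put $m_x=0$ on the level $n$ and define $m_x$ by (\ref{m}) for $\ell(x)<n$. The right hand side of (\ref{m}) has imaginary part at most $-1$, hence $|m_x|\le1$ and $\im m_x>0$. A pointwise limit along a subsequence $n\to\infty$ satisfies (\ref{m}) and $\im m_x\ge0$, and therefore $\im m_x>0$.

The equation in (\ref{g}) follows by substitution from (\ref{m}). For $y\in N_x$ we have $g_x=-\lambda_ym_xg_y$ on $\Gamma_y$, while (\ref{m}) gives
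$$\im m_x=|m_x|^2\Big(1+\sum_{y\in N_x}\lambda_y^2\im m_y\Big).$$
By induction on $n$, the sum of $|g_x|^2$ over the first $n$ levels of $\Gamma_x$ is at most $\im m_x$. If $\df J_x=0$, uniqueness is clear, and $0=\im(J_xg_x,g_x)=\|g_x\|^2-\im m_x$.
\end{proof}

\begin{lemma}\label{dom}
If $\beta_t\ge\lambda_t+\sum_{y\in N_t}\lambda_y$ for all $t\in\Gamma_x$, then $\df J_x=0$.
\end{lemma}
\begin{proof}
Let $v\in\ell^2(\Gamma_x)$ and $J_xv=iv$. At a vertex $t$ where $|v|$ is maximal we get $|\beta_t-i|\,|v(t)|\le\beta_t|v(t)|$. Thus $v=0$.
\end{proof}

With a function $v$ we associate its \emph{current}
$$I_v(y)=\lambda_y\im\big(v(y)\overline{v(y^-)}\big),\quad y\ne o,\qquad I_v(o)=0.$$
By (\ref{J}) we have, for every choice of $\beta$,
\begin{equation}\label{cur}
\im\big(Jv(x)\overline{v(x)}\big)=\sum_{y\in N_x}I_v(y)-I_v(x).
\end{equation}

\section{Defect indices and singular ends}
An end $\{x_k\}$ will be called \emph{singular} if $\df J_{x_k}>0$ for every $k$. Let $S(J)$ denote the set of singular ends. It is closed. By Lemma \ref{add} the numbers $\df J_{x_k}$ do not increase with $k$, and a vertex with $\df J_x>0$ has a child with the same property. Hence
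\begin{equation}\label{meet}
\df J_x>0\iff S(J)\cap\Omega_x\ne\emptyset.
\end{equation}
The next theorem rests on cutting the tree into branches, as is done in \cite{gs}.

\begin{thm}\label{count}
If $S(J)$ is finite then $\df J=\#S(J)$. Otherwise $\df J=\infty$.
\end{thm}
\begin{proof}
Any finitely many ends pass through distinct vertices on a sufficiently distant level. By Lemma \ref{add} and (\ref{meet}) it is thus enough to show that $\df J_x\le1$ when $\Omega_x$ contains exactly one singular end $\omega$.

Let $v\in\ell^2(\Gamma_x)$, $J_xv=iv$ and $v(x)=0$. For $y\in N_x$ the restriction of $v$ to $\Gamma_y$ satisfies $J_yv=iv$. Hence it vanishes if $y$ does not lie on $\omega$. The equation at $x$ now shows that $v$ vanishes at the remaining child of $x$. Repeating this along $\omega$ we get $v=0$. So the map $v\mapsto v(x)$ is injective on the defect space.
\end{proof}

Fix numbers $m_x$ as in Lemma \ref{weyl}. For an end $\omega=\{x_k\}$ let $N'_k=N_{x_k}\setminus\{x_{k+1}\}$ and
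\begin{equation}\label{abw}
\begin{gathered}
a_k=\lambda_{x_{k+1}},\qquad b_k=\beta_{x_k}-\sum_{y\in N_k'}\lambda_y^2\re m_y,\\
w_k=1+\sum_{y\in N_k'}\lambda_y^2\im m_y.
\end{gathered}
\end{equation}
Let $J^\omega$ be the classical Jacobi matrix with off-diagonal coefficients $a_k/\sqrt{w_kw_{k+1}}$ and diagonal coefficients $b_k/w_k$.

\begin{thm}\label{red}
Assume that $S(J)$ is at most countable; this holds if $\Omega$ is at most countable or if $\df J<\infty$. Then $\df J$ is the number of ends $\omega$ for which $J^\omega$ is not essentially selfadjoint.
\end{thm}
\begin{proof}
Let $u_{-1}=0$, $u_0=1$ and
\begin{equation}\label{u}
a_ku_{k+1}+b_ku_k+a_{k-1}u_{k-1}=iw_ku_k,\qquad k\ge0.
\end{equation}
The sequence $p_k=\sqrt{w_k}\,u_k$ solves $J^\omega p=ip$. Therefore $J^\omega$ is not essentially selfadjoint if and only if $\sum w_k|u_k|^2<\infty$. Passing from $\Gamma$ to $\Gamma_{x_k}$ deletes the first $k$ rows and columns of $J^\omega$, which does not affect its defect indices.

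Assume that $J^\omega$ is not essentially selfadjoint. Define
\begin{equation}\label{v}
v(x_k)=u_k,\qquad v=-\lambda_yv(x_k)g_y\quad\text{on }\Gamma_y,\ y\in N_k'.
\end{equation}
By (\ref{g}) and (\ref{u}) we have $Jv=iv$ and $\|v\|^2\le\sum w_k|u_k|^2<\infty$. Thus $\df J>0$. The same applies to each $J_{x_k}$, so $\omega\in S(J)$.

Conversely, let $\omega$ be an isolated point of $S(J)$. Passing to a branch we may assume that $S(J)=\{\omega\}$. Then $\df J_y=0$ for all $y\in N_k'$. Take $0\ne v\in\ell^2(\Gamma)$ with $Jv=iv$. On $\Gamma_y$ we have $(J_y-i)v=-\lambda_yv(x_k)\delta_y$, so the second formula in (\ref{v}) holds by Lemma \ref{weyl}. Hence $v(x_k)$ is a nonzero solution of (\ref{u}), and $\sum w_k|v(x_k)|^2=\|v\|^2<\infty$. Thus $J^\omega$ is not essentially selfadjoint.

If $S(J)$ is finite, all its points are isolated. If it is countably infinite, its isolated points are dense in it by Baire's theorem, so there are infinitely many of them. In both cases Theorem \ref{count} completes the proof.
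\end{proof}

When $\Gamma$ has one end, the branches $\Gamma_y$, $y\in N_k'$, are finite. Each number in (\ref{abw}) is then obtained from (\ref{m}) in finitely many steps.

\begin{cor}\label{one}
Let $\Gamma$ have one end. Let $p_k$, $q_k$ be two linearly independent real solutions of $a_ku_{k+1}+b_ku_k+a_{k-1}u_{k-1}=0$, $k\ge1$. Then $J$ is essentially selfadjoint if and only if
$$\sum_{k=0}^\infty w_k(p_k^2+q_k^2)=\infty.$$
This holds whenever $\sum\sqrt{w_kw_{k+1}}/a_k=\infty$. If $\beta\equiv0$, it is equivalent to
$$\sum_{k=1}^\infty\left[w_{2k}\Big(\frac{a_0a_2\cdots a_{2k-2}}{a_1a_3\cdots a_{2k-1}}\Big)^2+w_{2k+1}\Big(\frac{a_1a_3\cdots a_{2k-1}}{a_2a_4\cdots a_{2k}}\Big)^2\right]=\infty.$$
\end{cor}
\begin{proof}
A classical Jacobi matrix fails to be essentially selfadjoint exactly when all solutions of its recurrence relation at the point $0$, taken for $k\geq1$, are square summable \cite{simon}. For $J^\omega$ these solutions are spanned by $\sqrt{w_k}\,p_k$ and $\sqrt{w_k}\,q_k$. The second statement is Carleman's theorem for $J^\omega$. If $\beta\equiv0$, then by (\ref{m}) the numbers $m_y$ are purely imaginary on finite branches. Thus $b_k=0$, and the recurrence is solved by the displayed products.
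\end{proof}

\noindent{\bf Remark.} Theorems 4 and 6 of \cite{sz} follow from $w_k\ge1$. For an example which they do not cover, let $\beta\equiv0$, $a_k=(k+1)^2$, and attach to $x_k$ one leaf by an edge of weight $t_k$. Then $w_k=1+t_k^2$, and both squared products are of order $k^{-2}$. So $J$ is essentially selfadjoint if and only if $\sum t_k^2/k^2=\infty$.

\section{The Carleman condition and its converse}
From now on $\lambda$ is fixed and $\beta$ varies. By a measure we mean a finite nonnegative Borel measure on $\Omega$. We write $\mu(x)=\mu(\Omega_x)$. In this way measures correspond to nonnegative functions on $\Gamma$ satisfying
\begin{equation}\label{flow}
\mu(x)=\sum_{y\in N_x}\mu(y),
\end{equation}
that is, to flows from $o$ to infinity. Let
$$e_\mu(x)=\Big(\sum_{y\in N_x}\lambda_y^{-2}\mu(y)^2\Big)^{1/2},$$
so that $C(\mu)=\sum_xe_\mu(x)$. The functional $C$ is monotone, positively homogeneous and countably subadditive. Its role is similar to that of the energy of a flow in T.~Lyons' criterion for transience \cite{ly}.

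\begin{thm}\label{main}
Let $\Gamma$ be a locally finite tree with positive coefficients $\lambda_x$, $x\ne o$, and let $K\subset\Omega$. There exist real coefficients $\beta_x$ such that $S(J)=K$ if and only if $K=\supp\mu$ for a measure $\mu$ with $C(\mu)<\infty$.
\end{thm}
\begin{proof}
\emph{Necessity.} Fix $\beta$ and a vertex $x$ with $\df J_x>0$. We will construct a nonzero measure $\mu$ supported in $S(J)\cap\Omega_x$ with $C(\mu)<\infty$.

Take $0\ne v\in\ell^2(\Gamma_x)$ with $J_xv=iv$, and extend it by zero to $\Gamma$. Let $t$ be a vertex of least level with $v(t)\ne0$. Then $I_v(t)=0$, and by (\ref{cur})
\begin{equation}\label{src}
\sum_{y\in N_s}I_v(y)=I_v(s)+|v(s)|^2,\qquad s\in\Gamma_t.
\end{equation}
Put $\mu(t)=|v(t)|^2$. We define $\mu$ on $\Gamma_t$, level by level, so that (\ref{flow}) holds and
\begin{equation}\label{le}
0\le\mu(y)\le I_v(y)_+,\qquad y\in\Gamma_t\setminus\{t\},
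\end{equation}
where $a_+=\max(a,0)$. The mass $\mu(s)$ can be divided among the children of $s$ in this way provided $\mu(s)\le\sum_{y\in N_s}I_v(y)_+$. This is trivial if $\mu(s)=0$. Otherwise either $s=t$ or $\mu(s)\le I_v(s)$, and it follows from (\ref{src}). We obtain a nonzero measure carried by $\Omega_t$.

By (\ref{le}) we have $\mu(y)\le\lambda_y|v(y)|\,|v(y^-)|$. The Schwarz inequality gives
$$\sum_{s\in\Gamma_t}e_\mu(s)\le\sum_{s\in\Gamma_t}|v(s)|\Big(\sum_{y\in N_s}|v(y)|^2\Big)^{1/2}\le\|v\|^2.$$
Outside $\Gamma_t$ only the ancestors of $t$ contribute to $C(\mu)$. Hence $C(\mu)<\infty$.

A nonsingular end in $\Omega_t$ passes through some $y\in\Gamma_t\setminus\{t\}$ with $\df J_y=0$. On $\Gamma_y$ we have $(J_y-i)v=-\lambda_yv(y^-)\delta_y$, so $v(y)=-\lambda_ym_yv(y^-)$ by Lemma \ref{weyl}. Thus
$$I_v(y)=-\lambda_y^2|v(y^-)|^2\im m_y\le0,$$
and $\mu(y)=0$. This proves that $\supp\mu\subset S(J)\cap\Omega_x$.

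Now add the measures obtained for all $x$ with $\df J_x>0$, with positive coefficients so small that the total mass and $C$ remain finite. By (\ref{meet}) the support of the sum is $S(J)$.

\emph{Sufficiency.} For $\mu=0$ use Lemma \ref{dom}. Let $\mu\ne0$, $C(\mu)<\infty$ and $T=\{x:\mu(x)>0\}$. Then $T$ is a subtree containing $o$, its ends form $\supp\mu$, and $e_\mu>0$ on $T$. We first build a square summable function whose current is $\mu$. Define $r>0$ on $T$ by
$$r(o)^2=e_\mu(o),\qquad r(y)^2=e_\mu(y)+\frac{\mu(y)^2}{\lambda_y^2\,e_\mu(y^-)},\quad y\ne o.$$
The last terms, summed over the children of a vertex $x$, give $e_\mu(x)$. Therefore
$$\sum_{x\in T}r(x)^2=2C(\mu),\qquad \lambda_yr(y)r(y^-)\ge\mu(y).$$
Hence we may define
$$\varphi(o)=0,\qquad\varphi(y)=\varphi(y^-)+\arcsin\frac{\mu(y)}{\lambda_yr(y)r(y^-)}.$$
Let $u=re^{i\varphi}$ on $T$ and $u=0$ elsewhere. Then $u\in\ell^2(\Gamma)$ and $I_u(y)=\mu(y)$ for all $y\ne o$. By (\ref{cur}) and (\ref{flow}) the numbers
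$$\beta_x=-\frac1{u(x)}\Big(\lambda_xu(x^-)+\sum_{y\in N_x}\lambda_yu(y)\Big),\qquad x\in T\setminus\{o\},$$
are real. With this choice $Ju=0$ on $T\setminus\{o\}$. Put $\beta_o=0$.

The set $\Gamma\setminus T$ is the disjoint union of the branches $\Gamma_y$, where $y$ runs over $B=\{y\notin T:y^-\in T\}$. Choose $\beta$ on these branches as in Lemma \ref{dom}, so that $\df J_t=0$ for all $t\notin T$. Increasing $\beta_y$, for $y\in B$, preserves this property and does not change $m_t$ for $t\in N_y$. By (\ref{m}) we have $m_y\to0$ as $\beta_y\to\infty$. Thus we can arrange that
\begin{equation}\label{small}
\sum_{y\in N_x\cap B}\lambda_y^2|m_y|\le1,\qquad x\in T.
\end{equation}
The matrix $J$ is now defined. Put $\kappa_x=\sum_{y\in N_x\cap B}\lambda_y^2m_y$, and let
$$v=u\ \text{ on }T,\qquad v=-\lambda_yu(y^-)g_y\ \text{ on }\Gamma_y,\ y\in B.$$
By Lemma \ref{weyl} we have $Jv=iv$ outside $T$, and $Jv(x)=-\kappa_xu(x)$ for $x\in T\setminus\{o\}$. Moreover
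\begin{equation}\label{side}
\sum_{y\in N_x\cap B}\|v|_{\Gamma_y}\|^2=|u(x)|^2\im\kappa_x,\qquad x\in T.
\end{equation}
In view of (\ref{small}), both $v$ and $Jv$ are square summable.

Let $x\in T\setminus\{o\}$ and $h=v|_{\Gamma_x}$. On $\Gamma_x$ we have $J_xh=Jv-\lambda_xu(x^-)\delta_x$. By (\ref{side})
$$\im(J_xh,h)=I_u(x)-\sum_{t\in\Gamma_x\cap T}|u(t)|^2\im\kappa_t+\sum_{t\in\Gamma_x\setminus T}|v(t)|^2=\mu(x)>0.$$
Hence $\df J_x>0$. By Lemma \ref{add} this holds for $x=o$ too. So $\df J_x>0$ exactly for $x\in T$, which means that $S(J)=\supp\mu$.
\end{proof}

Let $L(\omega)=\sum_{k\ge1}1/\lambda_{x_k}$ denote the \emph{length} of the end $\omega=\{x_k\}$.

\begin{cor}\label{list}
Fix $\Gamma$ and $\lambda$.
\begin{enumerate}
\item[(a)] $J$ is essentially selfadjoint for every $\beta$ if and only if $C(\mu)=\infty$ for every measure $\mu\ne0$.
\item[(b)] For an integer $k\ge0$, there is $\beta$ with $\df J=k$ if and only if at least $k$ ends have finite length.
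\item[(c)] There is $\beta$ with $\df J=\infty$ if and only if $C(\mu)<\infty$ for some measure with infinite support.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorems \ref{count} and \ref{main}. For (b) note that $C(\delta_\omega)=L(\omega)$. By monotonicity and subadditivity, a finitely supported measure has $C(\mu)<\infty$ exactly when all the ends in its support have finite length.
\end{proof}

The condition in (a) can be tested without searching through measures. Let $R(x)$ be the infimum of $\sum_{t\in\Gamma_x}e_\mu(t)$ over the probability measures carried by $\Omega_x$, with $\inf\emptyset=\infty$. Then the condition reads $R(o)=\infty$.

\begin{prop}\label{rec}
Let $R_0\equiv0$, and let $R_{n+1}(x)$ be the unique real solution $r$ of
\begin{equation}\label{eik}
\sum_{y\in N_x}\lambda_y^2\,\big(r-R_n(y)\big)_+^2=1.
\end{equation}
If no child $y$ has $R_n(y)<\infty$, put $R_{n+1}(x)=\infty$. Then $R_n(x)$ increases to $R(x)$.
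\end{prop}
\begin{proof}
Let $r$ satisfy (\ref{eik}), and let $\theta$ be a probability vector on $N_x$. With the convention $0\cdot\infty=0$ we have
$$r-\sum_y\theta_yR_n(y)\le\sum_y\theta_y\big(r-R_n(y)\big)_+\le\Big(\sum_y\lambda_y^{-2}\theta_y^2\Big)^{1/2}.$$
Equality holds throughout when $\theta_y$ is proportional to $\lambda_y^2(r-R_n(y))_+$. Thus
$$R_{n+1}(x)=\min_\theta\Big[\Big(\sum_y\lambda_y^{-2}\theta_y^2\Big)^{1/2}+\sum_y\theta_yR_n(y)\Big].$$
By induction and homogeneity, $R_n(x)$ is the minimum of the sum of $e_\mu$ over the first $n$ levels of $\Gamma_x$. Here $\mu$ runs over the functions $\Gamma_x\to[0,1]$ which satisfy $\mu(x)=1$ and obey (\ref{flow}) on these levels. Hence $R_n(x)\le R_{n+1}(x)\le R(x)$. If $\lim R_n(x)<\infty$, a pointwise accumulation point of the minimizers is a probability measure on $\Omega_x$, and Fatou's lemma gives $R(x)\le\lim R_n(x)$.
\end{proof}

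\noindent{\bf Remark 1.} If $\lambda$ is bounded, no end has finite length, and (b) gives the alternative $\df J\in\{0,\infty\}$ of \cite{gs}. By (b), this alternative holds for all $\beta$ precisely when $L\equiv\infty$.

\medskip
\noindent{\bf Remark 2.} If $\#N_x\le d$ for all $x$, then $d^{-1/2}\int L\,d\mu\le C(\mu)\le\int L\,d\mu$. So on trees of bounded degree the condition in (a) is Carleman's condition along every path. Next, let each vertex on the level $n$ have $d_n$ children, joined to it by edges of weight $\lambda_n$. Then (\ref{eik}) gives $R(o)=\sum_n(\sqrt{d_n}\,\lambda_n)^{-1}$. For $\lambda_n=1$ and $d_n=(n+1)^3$ we get $\df J=\infty$ for some $\beta$ (cf. \cite{gs}). Yet every end has infinite length, and every $J^\omega$ is essentially selfadjoint. Thus countability cannot be dropped from Theorem \ref{red}.

\section{Galton--Watson trees}
Let the numbers $\#N_x$ be independent copies of a random variable $Z$ with values in $\mathbb N_0$, and let $\lambda_x=1$ for $x\neq o$. Put $\tau(t)=\PP(Z\ge t)$ and consider the series
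\begin{equation}\label{ser}
\sum_{k=0}^\infty\frac1{\sqrt{2^k\tau(2^k)}}.
\end{equation}
The diagonal $\beta$ is allowed to depend on the tree.

\begin{thm}\label{gw}
\begin{enumerate}
\item[(i)] If (\ref{ser}) converges, then almost surely on the event that $\Gamma$ is infinite there is $\beta$ with $\df J=\infty$.
\item[(ii)] Assume that (\ref{ser}) diverges and that $\tau(2t)\ge c\,\tau(t)$ for some $c>0$ and all $t>0$. Then almost surely $J$ is essentially selfadjoint for every $\beta$. The same is true for every offspring variable stochastically smaller than $Z$.
\end{enumerate}
\end{thm}

A variable with finite mean has tail $O(1/t)$, so it is covered by the last sentence. We begin with a lemma. By $\Bin(n,q)$ we denote a binomial variable.

\begin{lemma}\label{sub}
Let positive integers $d_n$ and numbers $q_n\in(0,1]$ satisfy $\sum d_n^{-1/2}<\infty$ and
$$\PP\big(\Bin(Z,q_{n+1})\ge d_n\big)\ge q_n,\qquad n\ge0.$$
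Then $R(o)<\infty$ almost surely on the event that $\Gamma$ is infinite.
\end{lemma}
\begin{proof}
Fix $N$. Call all vertices on the level $N$ good, and call a vertex on a level $n<N$ good if it has at least $d_n$ good children. By backward induction a vertex on the level $n$ is good with probability at least $q_n$. Let $N\to\infty$ and use local finiteness. We find that, with probability at least $q_0$, there is an infinite subtree containing $o$ in which every vertex on the level $n$ has $d_n$ children. The uniform measure on its ends has $C(\mu)=\sum d_n^{-1/2}$. Thus $\PP(R(o)=\infty)<1$.

We have $R(o)=\infty$ if and only if $R(y)=\infty$ for all $y\in N_o$. So $\PP(R(o)=\infty)$ is a fixed point of the generating function of $Z$. As $Z$ is unbounded, the only fixed point below 1 is the extinction probability. Finite trees have $R(o)=\infty$, and the conclusion follows.
\end{proof}

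\begin{proof}[Proof of Theorem \ref{gw}]
(i) Choose $k_0$ so that $2^k\tau(2^k)\ge32$ for $k\ge k_0$. For $k=k_0+n$ put
$$q_n=\tfrac12\tau(2^k),\qquad d_n=\big\lfloor\tfrac18\,2^{k+1}\tau(2^{k+1})\big\rfloor.$$
The mean of $\Bin(2^k,q_{n+1})$ is at least $\max(8,2d_n)$. By Chebyshev's inequality this variable is at least $d_n$ with probability at least $1/2$. Hence Lemma \ref{sub} applies. By Corollary \ref{list}(a) some $\beta$ gives $\df J>0$, and then $\df J=\infty$ by Corollary \ref{list}(b).

(ii) Write $R=R(o)$; it is measurable by Proposition \ref{rec}. Suppose that $\PP(R<\infty)>0$. If $\mu$ is a probability measure with $C(\mu)<\infty$, then
$$\sum_{\ell(x)=n}\mu(x)R(x)\le\sum_{\ell(t)\ge n}e_\mu(t)\longrightarrow0.$$
So $\inf_xR(x)=0$ with positive probability. Each $R(x)$ is distributed as $R$, hence $\PP(R<r)>0$ for all $r>0$. Let $W(r)=\EE(r-R)_+^2$. Then $W(0)=W'(0)=0$, both $W$ and $W'$ are positive for $r>0$, and
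$$W'(r)=2\int_0^r\PP(R<s)\,ds.$$

Fix an integer $j\ge1$ with $2^{-j}<c$, and let $0<r\le(2j)^{-1/2}$. Given $Z=\#N_o$, the variables $\xi_y=(r-R(y))_+^2$, $y\in N_o$, are independent, have mean $W=W(r)$, and do not exceed $1/(2j)$. If $R<r$, then $\sum\xi_y\ge1$ by Proposition \ref{rec}. This sum remains at least $1/2$ after deleting fewer than $j$ terms. Therefore the sum of $\xi_{y_1}\cdots\xi_{y_j}$ over ordered $j$-tuples of distinct children is at least $2^{-j}$. Markov's inequality gives, with $t=1/(2W)$,
\begin{align*}
\PP(R<r)&\le\EE\min\{1,(Z/t)^j\}\\
&\le\tau(t)+\sum_{l\ge0}2^{-lj}\tau(2^{-l-1}t)\le K\tau(t),
\end{align*}
where $K=1+\sum_{l\ge0}2^{-lj}c^{-l-1}<\infty$. Thus $W''\le2K\tau(1/(2W))$ almost everywhere on this interval. Multiply by $2W'$ and integrate. As $\tau$ is nonincreasing, we get $(W')^2\le4KW\tau(1/(2W))$. Consequently
$$\int_0^{W(r)}\frac{ds}{\sqrt{s\,\tau(1/(2s))}}\le2\sqrt K\,r.$$
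The integral over $[2^{-k-2},2^{-k-1}]$ is at least $2^{-3/2}(2^k\tau(2^k))^{-1/2}$. So (\ref{ser}) converges, which is a contradiction. Hence $R=\infty$ almost surely, and Corollary \ref{list}(a) applies.

A stochastically smaller offspring variable can be realized on a subtree of $\Gamma$, and passing to a subtree does not decrease $R(o)$.
\end{proof}

\noindent{\bf Remark.} The doubling assumption in (ii) cannot be omitted. For $j\ge1$ let
$$\varepsilon_j=\inf_{t\ge j^4}\PP\big(\Bin(t,1/(2t))\ge j^4\big),$$
which is positive by the Poisson limit theorem. Put $t_0=2$, and choose integers $t_j\ge\max(2t_{j-1},j^4)$ so that $\PP(\Bin(t_j,\varepsilon_j/t_{j-1})\ge j^4)\ge1/2$. Let $Z=t_j$ with probability $1/t_{j-1}$, $j\ge 1$, and $Z=0$ otherwise. Lemma \ref{sub} applies with
$$d_{2j-2}=d_{2j-1}=j^4,\qquad q_{2j-2}=\frac1{2t_{j-1}},\qquad q_{2j-1}=\frac{\varepsilon_j}{t_{j-1}}.$$
However (\ref{ser}) diverges, since $2^k\tau(2^k)\le4$ whenever $t_j<2^k\le2t_j$.

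\section{General Hermitian matrices}
Let $X$ be a countable set. Let $\lambda_{xy}=\lambda_{yx}\ge0$ satisfy $\lambda_{xx}=0$ and $\sum_y\lambda_{xy}^2<\infty$ for every $x$. Denote by $\mathcal H(\lambda)$ the set of Hermitian matrices $A$ with $|A_{xy}|=\lambda_{xy}$ for $x\ne y$; the real diagonal is arbitrary. Each of them is a symmetric operator on $\mathcal F(X)\subset\ell^2(X)$. Its adjoint is given by the same matrix on $\{v\in\ell^2(X):Av\in\ell^2(X)\}$. For a real function $f$ let $D_f$ be the matrix with entries $\lambda_{xy}|f(x)-f(y)|$. We call $f:X\to[0,\infty)$ \emph{proper} if all the sets $\{f\le t\}$ are finite.

\begin{thm}\label{gen}
Every matrix in $\mathcal H(\lambda)$ is essentially selfadjoint if and only if $D_f$ is bounded on $\ell^2(X)$ for some proper function $f$.
\end{thm}

Sufficiency is the familiar commutator argument (cf. \cite{gs}, \cite{jor}, \cite{woj}). The new part is necessity.

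\begin{proof}
Let $v\in\ell^2(X)$ and $Av=\pm iv$. The expression $\im(A_{xy}v(y)\overline{v(x)})$ is antisymmetric in $x,y$. Hence for real $\chi\in\mathcal F(X)$
\begin{equation}\label{com}
\pm\sum_x\chi(x)|v(x)|^2=\frac12\im\sum_{x,y}\big(\chi(x)-\chi(y)\big)A_{xy}v(y)\overline{v(x)},
\end{equation}
and the sums converge absolutely. If $f$ is proper and $\chi=(1-f/n)_+$, the right hand side is at most $\|D_f\|\,\|v\|^2/(2n)$ in absolute value. When $D_f$ is bounded, letting $n\to\infty$ gives $v=0$.

For the converse put
$$\gamma(x)=\inf\{\|D_\chi\|:\chi\in\mathcal F(X)\text{ real},\ \chi(x)=1\}.$$
Assume first that $\gamma\equiv0$. Truncating $\chi$ to $[0,1]$ does not increase the entries of $D_\chi$, and $D_{\max(\chi,\chi')}\le D_\chi+D_{\chi'}$ entrywise. Thus there are $\chi_n\in\mathcal F(X)$ with values in $[0,1]$, equal to 1 at the first $n$ points of $X$, such that $\|D_{\chi_n}\|\le2^{-n}$. The function $f=\sum_{n\ge1}(1-\chi_n)$ is finite and proper, and $\|D_f\|\le1$.

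It remains to show that if $\gamma=\gamma(o)>0$ for some $o\in X$, then some $A\in\mathcal H(\lambda)$ is not essentially selfadjoint. The set $P$ of functions $s:X\to[0,1]$ with $\sum s(x)\le1$ is convex, and compact under pointwise convergence. Consider
$$\Phi(s,\chi)=(D_\chi\sqrt s,\sqrt s)=\sum_{x,y}\lambda_{xy}|\chi(x)-\chi(y)|\sqrt{s(x)s(y)}$$
for $s\in P$ and real $\chi\in\mathcal F(X)$ with $\chi(o)=1$. This function is convex in $\chi$ and concave in $s$. It is continuous in $s$, because $D_\chi$ is a bounded operator of finite rank and pointwise convergence in $P$ implies weak convergence of $\sqrt s$. Moreover $\max_s\Phi(s,\chi)=\|D_\chi\|\ge\gamma$. Under these conditions the minimax theorem \cite{fan} gives $\max_s\inf_\chi\Phi=\inf_\chi\max_s\Phi$. So there is one $s\in P$ with $\Phi(s,\chi)\ge\gamma$ for all $\chi$.

Take a strictly positive $r\in\ell^2(X)$ with $r\ge\sqrt s$. By homogeneity
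$$\gamma|\chi(o)|\le\sum_{x,y}\lambda_{xy}r(x)r(y)|\chi(x)-\chi(y)|$$
for all real $\chi\in\mathcal F(X)$. By the Hahn--Banach theorem in $\ell^1(X\times X)$ there are $\sigma_{xy}\in[-1,1]$ such that
$$\gamma\chi(o)=\sum_{x,y}\sigma_{xy}\lambda_{xy}r(x)r(y)\big(\chi(x)-\chi(y)\big).$$
Replacing $\sigma$ by its antisymmetric part we may assume that $\sigma_{yx}=-\sigma_{xy}$. For $\chi=\delta_x$ we obtain
$$2r(x)\sum_y\sigma_{xy}\lambda_{xy}r(y)=\gamma\delta_o(x).$$
Define
\begin{align*}
A_{xy}&=\lambda_{xy}\Big(\sqrt{1-\sigma_{xy}^2}+i\sigma_{xy}\Big),\quad x\ne y,\\
A_{xx}&=-\frac1{r(x)}\sum_{y}\lambda_{xy}\sqrt{1-\sigma_{xy}^2}\;r(y).
\end{align*}
Then $A\in\mathcal H(\lambda)$ and $Ar=i\gamma\delta_o/(2r(o))$. Since $(Ar,r)=i\gamma/2$ is not real, $A$ is not essentially selfadjoint.
\end{proof}

On a tree a diagonal unitary operator turns each matrix in $\mathcal H(\lambda)$ into a Jacobi matrix. So Theorem \ref{gen} gives a dual form of the condition in Corollary \ref{list}(a). In the presence of cycles it is not enough to vary the diagonal.

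\begin{prop}\label{phase}
There are weights $\lambda_{xy}$, with finitely many nonzero terms in each row, such that every real matrix with off-diagonal entries $\lambda_{xy}$ is essentially selfadjoint, but some matrix in $\mathcal H(\lambda)$ is not.
\end{prop}
\begin{proof}
Let $X=\{2,3,\ldots\}$ and $\psi(n)=\sqrt{\log n}$. Put
$$\lambda_{mn}=\frac1{(m-n)(\psi(m)-\psi(n))}\qquad\text{if }m\ne n,\quad\frac14<\frac mn<4,$$
and $\lambda_{mn}=0$ otherwise. The matrix $H_{mn}=\lambda_{mn}(\psi(m)-\psi(n))$ is bounded by Hilbert's inequalities, since off the diagonal it differs from $1/(m-n)$ by at most $2/(m+n)$. Take a real $h\in C_c^\infty(\mathbb R)$ with $h(0)=1$, and write $h'(t)=\int\rho(\xi)e^{i\xi t}d\xi$ with $\rho\in L^1(\mathbb R)$. For $\chi=h(\varepsilon\psi)$ we have
$$\lambda_{mn}\big(\chi(m)-\chi(n)\big)=\varepsilon\int_{\mathbb R}\int_0^1\rho(\xi)\,e^{i\varepsilon\xi\theta\psi(m)}H_{mn}\,e^{i\varepsilon\xi(1-\theta)\psi(n)}\,d\theta\,d\xi.$$
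This matrix has norm at most $\varepsilon\|\rho\|_1\|H\|$. Letting $\varepsilon\to0$ in (\ref{com}) proves the first statement.

Now let $f\geq 0$ and let $D_f$ be bounded. For $k\ge1$ let $M_k$ be the mean of $f$ over $[2^k,2^{k+1})$, and let $U=X\cap[2^k,2^{k+2})$. For $0\le j\le k$ divide $U$ into consecutive blocks of length $2^j$. Both $M_k$ and $M_{k+1}$ are averages of block means. Comparing the means over adjacent blocks we get
$$|M_{k+1}-M_k|\le4^{-j}\sum_{\substack{m,n\in U\\0<n-m<2^{j+1}}}|f(m)-f(n)|.$$
For distinct $m,n\in U$ the mean value theorem gives $\lambda_{mn}\ge2^k\sqrt k\,(m-n)^{-2}$. Summing over $j$ we obtain
\begin{align*}
(k+1)|M_{k+1}-M_k|&\le\frac{16}3\sum_{\substack{m,n\in U\\m<n}}\frac{|f(m)-f(n)|}{(m-n)^2}\\
&\le\frac83\,\frac{(D_f\mathbf 1_U,\mathbf 1_U)}{2^k\sqrt k}\le\frac{8\|D_f\|}{\sqrt k}.
\end{align*}
Thus the sequence $M_k$ is bounded, and $f$ is not proper. The second statement follows from Theorem \ref{gen}.
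\end{proof}

\end{document}
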